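\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Complete Subgraphs of Arbitrary Order]{Complete Subgraphs of Arbitrary Order in Generalized Paley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
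Let $\K_m(G_k(q))$ be the number of complete subgraphs of order $m$ in the $k$-th power Paley graph on $\F_q$. Dawsey and McCarthy expressed $\K_4(G_k(q))$ through values of Greene's hypergeometric function ${}_3F_2(1)$. We extend their formula to every $m$, by means of a multiple hypergeometric sum, and we find the second term in the asymptotic expansion of $\K_m(G_k(q))$. We then decide, for every pair $(k,m)$, whether simpler ingredients suffice. The count is a polynomial in one-dimensional Frobenius traces, such as Jacobi sums, if and only if $m=3$ or $(k,m)=(2,4)$. It is a polynomial in Frobenius traces of dimension at most two if and only if $m\le 4$, or $k=2$ and $m\le 6$. In every other case it has no formula in terms of Jacobi sums, values of ${}_3F_2(1)$ and Fourier coefficients of modular forms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}
Power residues are a classical source of lower bounds for Ramsey numbers. Greenwood and Gleason \cite{GG} obtained $R(4,4)\ge 18$ by joining two residues modulo $17$ whenever their difference is a square. The same rule defines the Paley graph $G(q)$ on any finite field $\F_q$ with $q\equiv 1\pmod 4$. Write $\K_m(G)$ for the number of complete subgraphs of $G$ on $m$ vertices. For a prime $p=x^2+y^2$ with $y$ even, Evans, Pulham and Sheehan \cite{EPS} proved that
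\begin{equation}\label{for_EPS}
\K_4(G(p))=\frac{p(p-1)((p-9)^2-4y^2)}{2^9\cdot 3}.
\end{equation}

Now fix $k\ge2$, and suppose that $k$ divides $q-1$ and that $-1$ is a $k$-th power in $\F_q$. Two elements of $\F_q$ are adjacent in the \emph{generalized Paley graph} $G_k(q)$ when their difference is a non-zero $k$-th power \cite{Co,LP}. Dawsey and McCarthy evaluated $\K_3(G_k(q))$ by Jacobi sums, and their main theorem \cite[Thm 2.1]{DM} states that
\begin{equation}\label{for_DM}
\K_4(G_k(q))=\frac{q^3(q-1)}{24\,k^6}\sum {}_3F_2\left(\begin{matrix}A,&B,&C\\ &D,&E\end{matrix}\;\Big|\;1\right)_q ,
\end{equation}
where ${}_3F_2$ is Greene's function \cite{Gr} and the five characters have order dividing $k$. The symmetries of this sum were studied further in \cite{MS1}, and there are analogues for Paley digraphs \cite{MS2} and Peisert graphs \cite{BB}. Grove \cite{Gv} proved a formula for $\K_4(G_3(p))$ in terms of newforms, which had been conjectured in \cite{DM}. A geometric treatment of the case $k=2$ appears in \cite{KTVZ}. The exact subgraph counts in these papers concern at most four vertices.

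The purpose of this paper is to treat all orders $m$. We first extend (\ref{for_DM}) to every $m$ and $k$. That step is elementary, but it introduces a multiple hypergeometric sum. Most of our work goes into deciding when this sum can be replaced by functions of the kind found in (\ref{for_EPS}) and (\ref{for_DM}), and we answer that question for all $(k,m)$. For every $k\ge 3$, the order $m=4$ turns out to be the only one at which Jacobi sums fail and values of ${}_3F_2(1)$ suffice.

\section{Statement of Results}\label{sec_Results}
Throughout, $k\ge2$ and $m\ge3$. The formulae come first, followed by the classification.

\subsection{Complete Subgraphs of Arbitrary Order}
All multiplicative characters of $\F_q$, including the trivial one, vanish at $0$. We write $\chi_k$ for a character of order $k$ and $\varphi$ for the quadratic character. As in \cite{Gr}, put $J(A,B)=\sum_x A(x)B(1-x)$, $\binom{A}{B}=\frac{B(-1)}{q}J(A,\bar B)$ and
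\[
{}_{n+1}F_n\left(\begin{matrix}A_0,&A_1,&\dots,&A_n\\ &B_1,&\dots,&B_n\end{matrix}\;\Big|\;\lambda\right)_q=\frac{q}{q-1}\sum_\psi\binom{A_0\psi}{\psi}\prod_{i=1}^n\binom{A_i\psi}{B_i\psi}\,\psi(\lambda).
\]
Given characters $A_{ij}$ for $1\le i<j\le d$, and $B_i,C_i$ for $1\le i\le d$, we define
\[
\Phi_d(A;B;C)_q:=\Bigl(\frac{q}{q-1}\Bigr)^{\binom d2}\sum_{(\psi_{ij})}\ \prod_{i<j}\binom{A_{ij}\psi_{ij}}{\psi_{ij}}\prod_{i=1}^d\binom{B_i\Psi_i}{C_i\Psi_i},
\]
where each $\psi_{ij}$, $i<j$, runs over all characters and $\Psi_i=\prod_{j>i}\psi_{ij}\prod_{j<i}\bar{\psi_{ji}}$.

\begin{theorem}\label{thm_Formula}
Whenever $G_k(q)$ is defined,
\[
\K_m(G_k(q))=\frac{q^{m-1}(q-1)}{m!\;k^{\binom m2}}\sum_{A,B,C}\Phi_{m-2}(A;B;C)_q,
\]
where all $A_{ij}$, $B_i$ and $C_i$ run over the characters of order dividing $k$.
\end{theorem}
\noindent
Since $\binom{A}{B}=AB(-1)\binom{\bar B}{\bar A}$, each $\Phi_2$ in this sum is a ${}_3F_2(1)$, and the case $m=4$ is (\ref{for_DM}). The two leading terms of \cite[Thm 2.2]{DM} also extend to all $m$. Let $\mathbb{R}_k(q)$ be the sum of $J(\chi_k^i,\chi_k^j)$ over all $i,j$ modulo $k$ with $i,j,i+j\ne0$.

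\begin{theorem}\label{thm_Asymptotic}
Whenever $G_k(q)$ is defined,
\[
\K_m(G_k(q))=\frac{q^{m-1}}{m!\;k^{\binom m2}}\left(q+\binom{m+1}{4}\mathbb{R}_k(q)+O_{k,m}(1)\right).
\]
\end{theorem}

\subsection{The Rank of the Count}
Jacobi sums are Frobenius traces on one-dimensional Galois representations. The values of ${}_3F_2(1)$ which do not reduce to Jacobi sums, and the coefficients of newforms, are Frobenius traces in dimension two. This suggests a measure of how simple a formula can be. We write $G_F$ for the absolute Galois group of a number field $F$. Representations are always continuous and unramified almost everywhere.

\begin{defn}\label{def_Rank}
The \emph{rank} $\rk(k,m)$ is the least $\nu\ge1$ with the following property. For every prime $\ell$ there are a number field $F\supseteq\Q(\zeta_{2k})$, representations $V_1,\dots,V_s$ of $G_F$ over $\bar\Q_\ell$ of dimension at most $\nu$, and a polynomial $P$ over $\bar\Q_\ell$, such that
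\[
\K_m(G_k(p))=P\bigl(\tr(\Frob_{\mathfrak p}|V_1),\dots,\tr(\Frob_{\mathfrak p}|V_s)\bigr)
\]
for all but finitely many primes $\mathfrak p$ of $F$ of degree one, where $p$ is the norm of $\mathfrak p$.
\end{defn}

Our main result is the following.

\begin{theorem}\label{thm_Rank}
Let $k\ge2$ and $m\ge3$. Then
\begin{enumerate}
\item $\rk(k,m)=1$ if $m=3$, or if $(k,m)=(2,4)$;
\item $\rk(k,m)=2$ if $m=4$ and $k\ge3$, or if $k=2$ and $m\in\{5,6\}$; and
\item $\rk(k,m)\ge3$ if $k\ge3$ and $m\ge5$, or if $k=2$ and $m\ge7$.
\end{enumerate}
\end{theorem}
\noindent
We do not determine the exact rank in case (3).

In the two corollaries, $F\supseteq\Q(\zeta_{2k})$ is any number field and $\mathfrak p$ runs over its primes of degree one, with finitely many exceptions allowed. The characters are fixed powers of a power residue symbol modulo $\mathfrak p$ of any fixed order, and the polynomials have fixed complex coefficients. In particular, it does not help to restrict $p$ to a progression $p\equiv1\pmod N$.

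\begin{cor}\label{cor_Jacobi}
For $k\ge3$, $\K_4(G_k(p))$ is not a polynomial in $p$ and Jacobi sums.
\end{cor}

\begin{cor}\label{cor_Modular}
Suppose that $k\ge3$ and $m\ge5$, or that $k=2$ and $m\ge7$. Then $\K_m(G_k(p))$ is not a polynomial in $p$, Jacobi sums, values of ${}_3F_2(1)$, and the $p$-th Fourier coefficients of finitely many newforms.
\end{cor}

\section{Preliminaries}\label{sec_Prelim}

\subsection{Small Galois Representations}
Fix a prime $\ell$ and an isomorphism $\bar\Q_\ell\cong\mathbb C$. Frobenius elements are geometric. For a representation $V$ of $G_F$, let $\mathbf G_V$ be the identity component of the Zariski closure of the image of $G_F$ in the semisimplification of $V$. This reductive group does not change when $F$ is enlarged.

We call $V$ \emph{$1$-small} if $\mathbf G_V$ is a torus, and \emph{$2$-small} if every simple factor of $\mathbf G_V$ over $\bar\Q_\ell$ has type $A_1$. A function of $\mathfrak p$ is \emph{$\nu$-small} if, after enlarging $F$, it agrees at almost all primes of degree one with a linear combination of Frobenius traces of $\nu$-small representations. We call $V$ \emph{strongly irreducible} if it is absolutely irreducible on every open subgroup. The words orthogonal and symplectic allow a similitude character.

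\begin{lemma}\label{lem_Small}
Let $\nu\in\{1,2\}$.
\begin{enumerate}
\item[(a)] Subquotients, extensions, duals and tensor products of $\nu$-small representations are $\nu$-small. Representations of dimension at most $\nu$ are $\nu$-small. Orthogonal representations of dimension at most four are $2$-small.
\item[(b)] On some open subgroup, the character of a $\nu$-small representation is a polynomial in characters of representations of dimension at most $\nu$.
\item[(c)] If the Frobenius trace of a virtual representation is a $\nu$-small function, then, after enlarging $F$, every irreducible which occurs in it with non-zero multiplicity is $\nu$-small.
\item[(d)] Let $V$ be $2$-small and strongly irreducible, and either of dimension three, or symplectic of dimension four. Then each element of $G_F$ has a positive power whose eigenvalues form a geometric progression.
\end{enumerate}
\end{lemma}

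\begin{proof}
(a) The group $\mathbf G_{V\oplus W}$ lies in $\mathbf G_V\times\mathbf G_W$ and maps onto $\mathbf G_V$, $\mathbf G_W$ and $\mathbf G_{V\otimes W}$. Also, $\mathfrak{so}_4=\mathfrak{sl}_2\times\mathfrak{sl}_2$.

(b) There is an isogeny $\mathbf T\times \mathrm{SL}_2^s\to\mathbf G_V$, where $\mathbf T$ is a torus and $s=0$ if $\nu=1$. It is a local isomorphism of $\ell$-adic Lie groups, so the semisimplification of $V$ lifts on an open subgroup. The representation ring of $\mathbf T\times\mathrm{SL}_2^s$ is generated by the characters of $\mathbf T$ and the standard representations.

(c) This follows from Chebotarev's theorem and the linear independence of irreducible characters.

(d) As a representation of $\mathrm{SL}_2^s$, $V$ is a tensor product of symmetric powers. The product of two standard representations has no invariant alternating form. So $V$ is a twist of $\mathrm{Sym}^2$ or of $\mathrm{Sym}^3$.
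\end{proof}

If $V$ is defined over a finite extension $E$ of $\Q_\ell$, we say that $\sigma\in G_F$ is \emph{irreducible over $E$} if every positive power of $\sigma$ has irreducible characteristic polynomial over $E$.

\begin{lemma}\label{lem_TwoElements}
Suppose that some $\sigma\in G_F$ is irreducible over $E$.
\begin{enumerate}
\item[(a)] The commutant of any open subgroup is a subfield of the field $E[\sigma]\subseteq\mathrm{End}_E(V)$.
\item[(b)] If every positive power of some $\tau\in G_F$ has a simple eigenvalue in $E$, then $V$ is strongly irreducible.
\item[(c)] If $V$ is strongly irreducible of dimension three, then it is not $2$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
An open subgroup contains $\sigma^h$ and $\tau^h$ for some $h\ge1$. The commutant of $\sigma^h$ is $E[\sigma^h]=E[\sigma]$, which gives (a). In (b) the commutant is a field which preserves an $E$-line, so it equals $E$. For (c), if the eigenvalues of $\sigma^h$ formed a geometric progression, the cube of the middle one would be $\det\sigma^h\in E$. Then $\sigma^{3h}$ would have an eigenvalue in $E$. Now apply Lemma \ref{lem_Small}(d).
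\end{proof}

\subsection{Properties of Hypergeometric Sheaves}\label{sec_Prelim_Sheaves}
Let $a,b\in(\Z/k\Z)^n$ be \emph{disjoint}, meaning that $a_i\ne b_j$ for all $i,j$. For $q\equiv1\pmod k$ and $\lambda\in\F_q^*$ put
\begin{equation}\label{for_H}
H(a;b\,|\,\lambda)=\sum_{x_1\cdots x_n=\lambda}\ \prod_{i=1}^n\chi_k^{b_i}(x_i)\,\chi_k^{a_i-b_i}(1-x_i).
\end{equation}
When $b_1=0$, this is $q^{n-1}$ times Greene's ${}_nF_{n-1}(\lambda)$ with upper parameters $\chi_k^{-a_i}$ and lower parameters $\chi_k^{-b_i}$, $i\ge2$; this follows from (\ref{for_Mellin}) below. Let $U=\PP^1\setminus\{0,1,\infty\}$, and let $E$ be a completion of $\Q(\zeta_k)$ above $\ell$.

\begin{prop}[Katz {\cite[Thm 8.4.2]{K2}, \cite[Ch.~8]{K3}}]\label{prop_Katz}
The function $(-1)^{n-1}H(a;b\,|\,\lambda)$ is the trace function of an $E$-sheaf $\HH(a;b)$ on $\mathbb G_m$, which is the direct image of its restriction to $U$. On $U$ it is lisse of rank $n$, tame, geometrically irreducible and pure of weight $n-1$. For a suitable primitive $k$-th root of unity $\zeta$, the monodromy at $0$ has eigenvalues $\zeta^{b_i}$ and the inverse of the monodromy at $\infty$ has eigenvalues $\zeta^{a_i}$. In both cases there is one Jordan block for each eigenvalue. The monodromy at $1$ is a pseudoreflection.
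\end{prop}

We write $V(a;b)$ for the stalk at $1$. It has dimension $n-1$, and its Frobenius traces are $(-1)^{n-1}H(a;b\,|\,1)$. If $\sum a_i\ne\sum b_i$, the monodromy at $1$ has finite order, so $V(a;b)$ is pure of weight $n-1$.

Next let $\GG$ be a tame lisse sheaf on $U$ which is pure of weight $w$ and has no invariants at $\infty$. Then $H^1_c(U,\GG)$ is its only non-zero cohomology group with compact support, and its dimension is the rank of $\GG$. There is an exact sequence
\begin{equation}\label{for_Parabolic}
0\to\GG^{I_0}\oplus\GG^{I_1}\to H^1_c(U,\GG)\to W(\GG)\to0,\qquad W(\GG):=H^1(\PP^1,j_*\GG).
\end{equation}
Here $W(\GG)$ is pure of weight $w+1$ \cite{De}. It is symplectic if $\GG$ is orthogonal, and orthogonal if $\GG$ is symplectic.

All the objects to which we apply these statements are defined over $\Z[\zeta_k,1/k\ell]$. They arise by repeatedly taking $H^1$ of tame sheaves on relative curves. Hence they give representations of $G_{\Q(\zeta_k)}$ which are unramified, and have the stated traces, at every prime not dividing $k\ell$ \cite[\S4.7]{K1}. In particular, their Frobenius eigenvalues are algebraic integers independent of $\ell$.

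For $k=2$ and any odd $q$ we abbreviate
\[
F_n(\lambda)=\sum_{x_1\cdots x_n=\lambda}\ \prod_{i=1}^n\varphi(1-x_i),
\]
and we write $\HH_n$ for the corresponding sheaf. Its monodromy is a single unipotent block at $0$ and minus such a block at $\infty$. At $1$ it is a reflection for odd $n$ and a transvection for even $n$. The traces are real, so $\HH_n$ has a perfect pairing into $\Q_\ell(1-n)$, which is symmetric when the rank $n$ is odd. The sheaf $\HH_2$ is $H^1$ of the elliptic curve $y^2=x(1-x)(x-\lambda)$. So it is symplectic, and $\mathrm{Sym}^2\HH_2$ has trace $F_2^2-q$.

\section{Graph Sums and Proofs of Theorems \ref{thm_Formula} and \ref{thm_Asymptotic}}\label{sec_GraphSums}
In this section and the next, $\chi_k(-1)=1$ and $d=m-2$. The affine maps whose slope is a $k$-th power are automorphisms of $G_k(q)$, and they permute its $q(q-1)/k$ ordered edges transitively. Hence, as in \cite[Lem 4.2]{DM},
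\begin{equation}\label{for_Normalize}
\K_m(G_k(q))=\frac{q(q-1)}{m!\,k}\,N_d,
\end{equation}
where $N_d$ counts the $x\in\F_q^d$ for which all $x_i$, $1-x_i$ and $x_i-x_j$, $i<j$, are non-zero $k$-th powers.

\begin{proof}[Proof of Theorem \ref{thm_Formula}]
The identity $J(A,B)=A(-1)J(A,\bar{AB})$ gives
\begin{equation}\label{for_Mellin}
q\binom{B\psi}{C\psi}=\sum_{x}\bar{C\psi}(x)\,\bar BC(1-x).
\end{equation}
Taking $C$ trivial and inverting, we get $\frac{q}{q-1}\sum_\psi\binom{A\psi}{\psi}\psi(y)=\bar A(1-y)$ for $y\ne0$. Apply (\ref{for_Mellin}) to each factor $\binom{B_i\Psi_i}{C_i\Psi_i}$, and note that $\prod_i\bar{\Psi_i}(x_i)=\prod_{i<j}\psi_{ij}(x_j/x_i)$. The sums over the $\psi_{ij}$ then separate, and
\[
q^d\,\Phi_d(A;B;C)_q=\sum_{x\in(\F_q^*)^d}\ \prod_i\bar{C_i}(x_i)\,\bar{B_i}C_i(1-x_i)\prod_{i<j}\bar{A_{ij}}(1-x_j/x_i).
\]
By orthogonality, the sum of the right side over $A,B,C$ is $k^{2d+\binom d2}N_d$. Since $2d+\binom d2=\binom m2-1$, the result follows from (\ref{for_Normalize}).
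\end{proof}

A more symmetric form of these sums will be useful. Let $M_N$ be the space of $N$-tuples of distinct points of $\PP^1$ modulo $\mathrm{PGL}_2$. Let $\mathcal T_N$ be the group of symmetric arrays $t=(t_{ij})_{1\le i\ne j\le N}$ over $\Z/k\Z$ with zero row sums and $\sum_{i<j}t_{ij}=0$. Using homogeneous coordinates, put
\[
T(t)=\sum_{x\in M_N(\F_q)}\ \prod_{i<j}\chi_k^{t_{ij}}\bigl(\det(x_i,x_j)\bigr).
\]
The conditions on $t$ make the summand well defined. When three of the points are placed at $0,1,\infty$, the exponents of the functions $x_i$, $1-x_i$ and $x_i-x_j$ of the other points are arbitrary, and they determine $t$. So (\ref{for_Normalize}) becomes
\begin{equation}\label{for_T}
\K_m(G_k(q))=\frac{q(q-1)}{m!\;k^{\binom m2}}\sum_{t\in\mathcal T_{m+1}}T(t).
\end{equation}
The \emph{graph of $t$} has an edge $ij$ whenever $t_{ij}\ne0$. It has no vertex of degree one.

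By a \emph{graph sum in $s$ variables} we mean a sum over $\F_q^s$ of any product of factors $\chi_k^h(x_i)$, $\chi_k^h(1-x_i)$ and $\chi_k^h(x_i-x_j)$. If we sort its terms by the coincidences among $0,1,x_1,\dots,x_s$, it becomes a sum of values $T(t)$ with $t\in\mathcal T_N$ and $N\le s+3$. For example, taking the partial products $x_1\cdots x_i$ as variables shows that $H(a;b\,|\,1)$ is a graph sum in $n-1$ variables.

\begin{proof}[Proof of Theorem \ref{thm_Asymptotic}]
We use (\ref{for_T}). The term $t=0$ is $q^d+O(q^{d-1})$. The graph of any other $t$ has at least four non-isolated vertices, since $\mathcal T_3=0$. For each of the $\binom{m+1}4$ sets of four vertices, the non-zero $t$ supported on that set contribute
\[
(q^{d-1}+O(q^{d-2}))\sum_{(i,j)\ne(0,0)}J(\chi_k^i,\chi_k^j)=q^{d-1}\mathbb R_k(q)+O(q^{d-1}).
\]
It remains to show that $T(t)=O(q^{d-1})$ when there are at least five non-isolated vertices. Let $u$ be one of them, of degree $\delta$. We sum over $x_u$ first. Letting $x_u$ run over all of $\PP^1(\F_q)$ changes $T(t)$ by $O(q^{d-1})$.

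If $\delta=2$, the inner sum vanishes.

If $\delta=3$, the inner sum is a Jacobi sum times characters of the determinants formed from the three neighbors of $u$. The remaining sum is $T(t')$ for some $t'\in\mathcal T_m$. A fifth non-isolated vertex keeps its edges, so $t'\ne0$. Weil's bound gives $T(t')=O(q^{d-3/2})$, as required.

If $\delta\ge4$, let $v$ be a neighbor of $u$, and fix all points other than $x_u$ and $x_v$. As a function of $x_v$, the inner sum is minus the trace of the middle convolution of a Kummer sheaf. This convolution is geometrically irreducible \cite[Thm 3.3.3]{K3}, of rank $\delta-2\ge2$ and of weight one. The other factors involving $x_v$ have rank one, so the double sum over $x_u,x_v$ is $O(q)$ by \cite{De}. There are $O(q^{d-2})$ choices for the fixed points.
\end{proof}

\section{Absence of Cancellation}\label{sec_Cancel}
A complicated summand in (\ref{for_T}) could in principle be canceled by the others. We exclude this by a weight argument, of the kind used for point counts on moduli spaces of curves; see, for example, \cite{CLPW}.

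\begin{prop}\label{prop_Cancel}
Let $\nu\in\{1,2\}$. Then $\rk(k,m)\le\nu$ if and only if, for every $\ell$, every graph sum in at most $m-2$ variables is a $\nu$-small function.
\end{prop}

\begin{proof}
Sufficiency follows from (\ref{for_T}) and Lemma \ref{lem_Small}(b). For necessity, fix $\ell$, write ``small'' for ``$\nu$-small'', and assume that $\K_m(G_k(q))$ is a small function.

Let $\LL_t$ be the Kummer sheaf on $M_N$ whose trace function is the summand of $T(t)$. Geometrically, every rank one local system on $M_N$ of order dividing $k$ is some $\LL_t$. Let $j:M_N\to\bar M_N$ be the compactification by stable curves \cite{Kn}. Its boundary has simple normal crossings, and each closed stratum is a product of spaces $\bar M_{N'}$ with $N'\le N$. Put
\[
P^i(t)=H^i(\bar M_N,j_*\LL_t).
\]
As the monodromy is finite, $j_*\LL_t$ is the intermediate extension, up to a shift. So $P^i(t)$ is pure of weight $i$ and satisfies Poincar\'e duality \cite{BBD}.

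Let $S$ be a closed stratum. If $\LL_t$ is ramified along a divisor containing $S$, then $j_*\LL_t$ vanishes on $S$. Otherwise $\LL_t$ extends over the interior of $S$. In that case, over a finite extension of the base field, $j_*\LL_t|_S$ is an exterior product of sheaves $j_*\LL_{t'}$ on the factors of $S$. By the K\"unneth formula, $H^h(S,j_*\LL_t)$ is then a sum of tensor products of groups $P^i(t')$ whose degrees add up to $h$. By inclusion and exclusion, $T(t)$ is the Frobenius trace of the virtual representation
\begin{equation}\label{for_Strata}
\mathcal E_t=\sum_S\sum_h(-1)^{\operatorname{codim}S+h}\,[H^h(S,j_*\LL_t)].
\end{equation}
It is therefore enough to show that $P^i(t)$ is small for all $i$, all $N\le m+1$ and all $t\in\mathcal T_N$.

Suppose not, and take a counterexample with $i$ minimal. We may assume that $N=m+1$. Indeed, the forgetful map $\bar M_{N+1}\to\bar M_N$ has a section onto a boundary divisor. So $P^i(t)$ is a direct summand of $P^i(t^+)$, where $t^+$ is $t$ extended by zeros.

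Let $\mathcal E=\sum_{t\in\mathcal T_{m+1}}\mathcal E_t$. Its part of weight $2d-i$ comes from the terms $h=2d-i$ in (\ref{for_Strata}). If $S$ has codimension $c\ge1$, then $H^{2d-i}(S,j_*\LL_t)$ is dual, up to a Tate twist, to $H^{i-2c}(S,j_*\LL_{-t})$. This is small by the minimality of $i$. The terms with $S=\bar M_{m+1}$ all have the same sign, and by duality one of them is not small. Hence, over any sufficiently large $F$, some irreducible which is not small has non-zero multiplicity in $\mathcal E$.

Choose such an irreducible $V$ of largest weight. Then $V(-2)$ has non-zero multiplicity in $\mathcal E(-2)-\mathcal E(-1)$. By (\ref{for_T}), the trace of this virtual representation is $m!\,k^{\binom m2}\K_m(G_k(q))$. This contradicts Lemma \ref{lem_Small}(c).
\end{proof}

A graph sum for a divisor of $k$ is also a graph sum for $k$. To bound the rank from below, we therefore only need examples for characters whose order is an odd prime, four, or two.

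\section{Characters of Odd Prime Order}\label{sec_Odd}
In this section $k=\ell=r$ is an odd prime. Let $K=\Q(\zeta_r)$, $E=\Q_r(\zeta)$, $\mathcal O=\Z_r[\zeta]$ and $\pi=\zeta-1$, with $\zeta$ as in Proposition \ref{prop_Katz}. To handle all $r$ at once, we compute one Galois element on $V(a;b)$ modulo $\pi^4$, using the Galois action on the fundamental group of $U$. Related ideas appear in Furusho's $\ell$-adic hypergeometric function \cite{Fu} and, for complex periods, in \cite{SS}.

\subsection{Ihara's Element}
We recall some facts from \cite[\S\S1, 6]{Ih}. The geometric pro-$r$ fundamental group of $U$, at the tangential base point $\overrightarrow{01}$, is free on loops $x$ and $y$ around $0$ and $1$. If $\sigma\in G_\Q$ fixes all $r$-power roots of unity, then
\begin{equation}\label{for_Ihara}
\sigma(x)=x,\qquad \sigma(y)=f_\sigma^{-1}yf_\sigma ,
\end{equation}
where $f_\sigma=\gamma^{-1}\sigma(\gamma)$ and $\gamma$ is the real path from $\overrightarrow{01}$ to $\overrightarrow{10}$. The explicit formula of Anderson, Coleman, Deligne and Ihara--Kaneko--Yukinari gives, modulo the fourth term of the lower central series,
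\begin{equation}\label{for_Soule}
f_\sigma\equiv\bigl([x,[x,y]]\,[y,[x,y]]\bigr)^{\kappa(\sigma)}.
\end{equation}
Here $\pm2(r^2-1)\kappa$ is the third Soul\'e character. Its reduction modulo $r$ is the Kummer character of
\[
\epsilon=\prod_{j=1}^{r-1}(1-\zeta_r^j)^{j^2}.
\]

\begin{lemma}\label{lem_Kurihara}
There is such a $\sigma$ with $\kappa(\sigma)\in\Z_r^*$.
\end{lemma}

\begin{proof}
We need $\epsilon\notin\langle\zeta_r\rangle K^{*r}$. For $r=3$, the valuation of $\epsilon$ at $1-\zeta_3$ is $5$. For $r\ge5$, the class of $\epsilon$ is that of a generator of the $\omega^{r-3}$-component of the cyclotomic units, where $\omega$ is the Teichm\"uller character. The index of this component in the corresponding component of the units is the order of the $\omega^{r-3}$-component of the $r$-class group of $K$ \cite{MW}. Kurihara \cite{Ku} proved that this component of the class group is trivial for every $r$. So $\epsilon\notin K^{*r}$. Finally, $\zeta_r$ lies in the $\omega$-component, which is a different one.
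\end{proof}

\subsection{The Action Modulo $\pi^4$}
Let $n\in\{3,4\}$ and let $a,b\in\F_r^n$ be disjoint. Put $A(s)=\prod(s-a_i)$ and $B(s)=\prod(s-b_i)$, and define $\mu_j\in\F_r$ by
\[
1-A(s)/B(s)=\sum_{j\ge0}\mu_js^{-j-1}.
\]
In particular $\mu_0=\sum a_i-\sum b_i$. The quotient of the vector space $\F_r[s]/(B)$ by the constants has basis $s,\dots,s^{n-1}$. Define an endomorphism $M$ of this quotient by
\begin{equation}\label{for_M}
Ms^j=(2\mu_1+\mu_0^2)s^{j+1}-\mu_0s^{j+2}+\mu_js^2-(\mu_0\mu_j+2\mu_{j+1})s .
\end{equation}
We call the disjoint pair $(a,b)$ \emph{admissible} if $\mu_0\ne0$ and $M$ has irreducible characteristic polynomial over $\F_r$.

\begin{prop}\label{prop_Sigma}
If $(a,b)$ is admissible, then the element $\sigma$ of Lemma \ref{lem_Kurihara}, acting on $V(a;b)$, is irreducible over $E$.
\end{prop}

\begin{proof}
We first choose a lattice. On the fiber of $\HH(a;b)$ at $\overrightarrow{01}$ write
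\[
x=1+\pi X,\qquad y=1+\pi Y,\qquad xy=1+\pi Z.
\]
The eigenvalues of $X$ and $Z$ are $(\zeta^{b_i}-1)/\pi$ and $(\zeta^{a_i}-1)/\pi$. They are integral, and they reduce to $b_i$ and $a_i$. Also $Z-X=xY$ has rank one, say $Z-X=uv$ for a column $u$ and a row $v$.

As in Levelt's theorem \cite[Thm 3.5]{BH}, a subspace stable under $X$ and $Z$ either contains $u$ or is killed by $v$. Then $X=Z$ on the quotient or on the subspace. Since the spectra are disjoint, the subspace is zero or everything. In particular $u,Xu,\dots,X^{n-1}u$ is a basis. In this basis $X$ is integral, and so is $v$, because
\[
\det(s-Z)/\det(s-X)=1-\sum_{j\ge0}(vX^ju)s^{-j-1}.
\]
Thus $X,Y\in M_n(\mathcal O)$, and the geometric monodromy is a pro-$r$ group. Modulo $\pi$ we have $Y\equiv uv$ and $vX^ju\equiv\mu_j$. The argument on stable subspaces also applies over $\bar\F_r$. By Burnside's theorem and Nakayama's lemma, $X$ and $Y$ generate the algebra $M_n(\mathcal O)$.

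Let $D$ be the action of $\sigma$ on this fiber, and let $f$ be the image of $f_\sigma$. If we identify the fiber at $\overrightarrow{10}$ with it by $\gamma$, then $\sigma$ acts there by $fD$. This operator commutes with $y$, and $V(a;b)=\ker Y=\ker v$. With $\kappa=\kappa(\sigma)$, (\ref{for_Soule}) gives
\[
f\equiv1+\kappa\pi^3L\pmod{\pi^4},\qquad L=[X+Y,[X,Y]],
\]
where the brackets are now commutators of matrices. By (\ref{for_Ihara}), $DXD^{-1}=X$ and $DYD^{-1}=f^{-1}Yf$. So conjugation by $D$ preserves $M_n(\mathcal O)$ and is trivial modulo $\pi^3$. Hence $D$ is a scalar times a matrix congruent to $1$ modulo $\pi^3$, and
\[
fD=c\,(1+\kappa\pi^3\widetilde M)\quad\text{with } c\in E^*,\ \widetilde M\in M_n(\mathcal O).
\]

We compute $\widetilde M$ modulo $\pi$. There $\widetilde M$ commutes with $Y$, and $\widetilde M-L$ commutes with $X$. These two conditions determine it up to the addition of a scalar. From $Y^2=\mu_0Y$ and $YXY=\mu_1Y$ we get
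\[
L=X^2Y-2XYX+YX^2+2\mu_1Y-\mu_0(XY+YX).
\]
Put $L'=L+(2\mu_1+\mu_0^2)X-\mu_0X^2$. Then $L'u=(\mu_2+\mu_0\mu_1)u$ and $vL'=(\mu_2+\mu_0\mu_1)v$. So $L'$ commutes with $Y$, and $\widetilde M-L'$ is scalar. Since $\mu_0\ne0$, the reduction of $\ker v$ maps isomorphically onto $\F_r^n/\langle u\rangle$. If we write $s^j$ for $X^ju$, then $L'$ acts on this quotient by (\ref{for_M}).

It follows that the eigenvalues of $\widetilde M$ on $V(a;b)$ are distinct and conjugate over $E$, and so are those of $\sigma$. The ratio of two eigenvalues of $\sigma$ is congruent to $1$ modulo $\pi^3$. No root of unity other than $1$ has this property. So the eigenvalues of every positive power of $\sigma$ are again distinct and conjugate.
\end{proof}

\begin{prop}\label{prop_Strong}
If $(a,b)$ is admissible and $r\nmid n-1$, then $V(a;b)$ is strongly irreducible.
\end{prop}

\begin{proof}
Suppose not. The field $E'=E[\sigma]$ has prime degree $n-1$ over $E$. By Lemma \ref{lem_TwoElements}(a) it is the commutant of some open normal subgroup, so $G_K$ normalizes it. An element which acts non-trivially on $E'$ permutes the eigenlines of $E'$ cyclically, and so has trace zero.

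The number of non-zero terms in $H(a;b\,|\,1)$ is
\[
\frac{(q-2)^n+(-1)^n(q-2)}{q-1}\equiv(-1)^{n-1}(n-1)\pmod r,
\]
and each term is congruent to $1$ modulo $\pi$. By Chebotarev's theorem, all traces on $V(a;b)$ are congruent to $n-1$ modulo $\pi$. None is zero, so $G_K$ acts through a character $\eta:G_K\to E'^*$.

The irreducible representation $V(a;b)$ occurs in the cohomology of a variety over $K$, so it is Hodge--Tate \cite{Fa}. By a theorem of Tate, $\eta$ is locally algebraic \cite[Ch.~III]{Se}. Its value on a principal ideal $(\alpha)$, with $\alpha\equiv1$ modulo a suitable ideal, is therefore a product of powers of conjugates of $\alpha$. These conjugates lie in $K\subset E$. Hence $\eta$ takes values in $E$ on an open subgroup, and some power of $\sigma$ is a scalar. This contradicts Proposition \ref{prop_Sigma}.
\end{proof}

\subsection{Admissible Parameters}

\begin{lemma}\label{lem_Admissible}
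Admissible pairs exist for every odd prime $r$ and each $n\in\{3,4\}$. For $r=3$ and $n=4$ we may take $a=(1,1,1,2)$ and $b=0$.
\end{lemma}

\begin{proof}
For $n=3$ take $a=(1,-1,e)$ and $b=0$. Then $(\mu_0,\dots,\mu_3)=(e,1,-e,0)$, and $M$ has characteristic polynomial $z^2-e^2(e^2+4)$. As $\sum_e\varphi(e^2+4)=-1$, we can choose $e$ with $e^2+4$ a non-square. This $e$ is non-zero.

Now let $n=4$. For $a=(1,1,1,2)$ and $b=0$ we have $(\mu_0,\dots,\mu_4)=(5,-9,7,-2,0)$ and
\[
M=\begin{pmatrix}31&-31&10\\-2&7&-2\\-5&7&0\end{pmatrix},\qquad \det(z-M)=z^3-38z^2+219z-334 .
\]
This cubic has no root modulo $3$ or modulo $11$, which settles these two primes.

For the others take $a=(0,0,1+e,1-e)$ and $b=(1,-1,e,-e)$, and put $\theta=e^2$. Then
\[
(\mu_0,\dots,\mu_4)=(2,\,-2,\,2+2\theta,\,-2-\theta,\,2+2\theta+2\theta^2),\qquad
-M=\begin{pmatrix}4\theta&2\theta&4\theta^2\\2&0&2+\theta\\2&0&2+2\theta\end{pmatrix}.
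\]
The characteristic polynomial of $-M$ is $z^3-(2+6\theta)z^2+4\theta z+4\theta^2$. For $\theta\ne0$, the substitution $z=2\theta/w$ turns it into $4\theta^2w^{-3}c_\theta(w)$, where
\[
c_\theta(w)=w^3+2w^2-2w-2\theta(3w-1).
\]
The pair is disjoint unless $\theta=0$, $4$ or $\frac14$, and in those cases $c_\theta$ has the root $0$, $4$ or $1$ respectively. So it suffices to find $e$ such that $c_{e^2}$ has no root in $\F_r$. For $r\le37$, direct substitution shows that the following values work.
\[
\begin{array}{c|ccccccccc}
r&5&7&13&17&19&23&29&31&37\\ \hline
e&1&1&1&3&1&3&7&6&7
\end{array}
\]

Let $r\ge41$. The discriminant of $c_\theta$ is $\Delta(\theta)=4(216\theta^3+117\theta^2+44\theta+12)$. A triple root would force $\theta=-\frac59=\frac4{27}$, and hence $r=19$. So, if $n(e)$ is the number of distinct roots of $c_{e^2}$ in $\F_r$, the quantity $2+\varphi(\Delta(e^2))-n(e)$ equals $3$ when there is no root and $0$ otherwise. Counting the pairs $(e,w)$ according to $w$, we find that its sum over $e$ is
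\[
r+1+\sum_e\varphi(\Delta(e^2))-\sum_w\varphi\bigl(2w(w^2+2w-2)(3w-1)\bigr).
\]
The quartic is squarefree. The sextic $\Delta(e^2)$ is not a constant times a square, since its square root would be an odd polynomial, while $\Delta(0)\ne0$. By Weil's theorem the two character sums are at most $4\sqrt r+1$ and $2\sqrt r+1$ in absolute value. The total is at least $r-1-6\sqrt r>0$.
\end{proof}

\section{Characters of Orders Two, Three and Four}\label{sec_SmallOrders}

\begin{prop}\label{prop_k34}
For $k=3$ and for $k=4$ there is a prime $\ell$ such that $V=V((1,1,1,-1);0)$ is not $2$-small.
\end{prop}

\begin{proof}
In both cases $V$ has dimension three and is pure of weight three. The prime $p=k-1$ is inert in $\Q(\zeta_k)$. Let $\tau$ be the Frobenius element there, so that $q=p^2$. Over every extension of $\F_q$, the map $x\mapsto x^p$ permutes the terms of (\ref{for_H}) at $\lambda=1$ and conjugates their values. So $\tau$ has a real characteristic polynomial, and therefore an eigenvalue $\pm p^3$.

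Modulo $p$, the functions $\chi_k(1-x)$ and $\bar{\chi_k}(1-x)$ are $(1-x)^{p-1}$ and $(1-x^p)^{p-1}$, in some order. These polynomials have degree less than $q-1$ and share no non-constant monomial. Hence $H((1,1,1,-1);0\,|\,1)\equiv(q-1)^3\not\equiv0\pmod p$, and the eigenvalues of $\tau$ have $p$-adic valuations $0,3,6$. Every positive power of $\tau$ thus has a simple rational eigenvalue.

By Lemma \ref{lem_TwoElements}, it remains to find an element which is irreducible over some completion $E$ with $\ell\ne p$. For $k=3$, Proposition \ref{prop_Sigma} and Lemma \ref{lem_Admissible} provide one.

For $k=4$ we use $q=13$ and $\chi_4(2)=i$. The values $u_j=H((1,1);0\,|\,2^j)$ and $v_j=H((1,-1);0\,|\,2^j)$, for $0\le j\le11$, are
\begin{align*}
u&=(3+2i,\,2,\,2,\,6i,\,-4i,\,2i,\,0,\,2,\,-4i,\,-6,\,-2,\,-2i),\\
v&=(1,\,-2,\,2,\,4,\,6,\,-4,\,2,\,-6,\,-2,\,2,\,-2,\,0).
\end{align*}
So the Frobenius element $\sigma$ at this prime has trace $-\sum_ju_jv_{-j}=37+10i$.

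Suppose that $\sigma$ has an eigenvalue $\beta\in\Z[i]$. It has norm $13^3$, so it is one of $\pm9\pm46i$, $\pm39\pm26i$, $\pm46\pm9i$ and $\pm26\pm39i$. Let $\beta',\beta''$ be the other eigenvalues, and put $\xi=37+10i-\beta=\beta'+\beta''$. By purity, $\xi/\bar\xi=\beta'\beta''/13^3$, which is a unit away from $13$. So, after $\xi$ is divided by its largest rational integer factor, its norm has no prime factors other than $2$ and $13$. But the sixteen norms are
\begin{gather*}
130,\ 5,\ 853,\ 1313,\quad 65,\ 325,\ 377,\ 442,\\
82,\ 442,\ 6890,\ 7250,\quad 962,\ 2522,\ 4810,\ 130 .
\end{gather*}
Hence the characteristic polynomial of $\sigma$ is irreducible over $\Q(i)$.

Suppose that a positive power of an eigenvalue lies in $\Q(i)$. Then the three eigenvalues have equal valuations at every place. The trace has norm $13\cdot113$, so they are units above one prime factor of $13$. By purity they have valuation $3$ above the other, and $13^3$ divides the norm of the trace, which is false. So all positive powers of an eigenvalue generate the same cubic extension of $\Q(i)$. We take $E$ to be the completion at a prime, not dividing $2\cdot3\cdot13$, which is inert in this extension.
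\end{proof}

\begin{prop}\label{prop_k2Large}
Let $k=2$ and $\GG=\mathrm{Sym}^2\HH_2\otimes\HH_3$. The Frobenius trace on $W=W(\GG)$ is
\begin{equation}\label{for_W}
-\sum_{\lambda\ne0,1}\bigl(F_2(\lambda)^2-q\bigr)F_3(\lambda)-(1+q+q^2)-F_3(1),
\end{equation}
and there is a prime $\ell$ such that $W$ is not $2$-small.
\end{prop}

\begin{proof}
The sheaf $\GG$ is orthogonal, of rank nine and weight four. It has no invariants at $\infty$.

The line $\HH_n^{I_0}$ injects into $H^1_c(\mathbb G_m,\HH_n)$. By the K\"unneth formula this group is one-dimensional, with trivial Frobenius action. At $0$, both factors of $\GG$ are therefore unipotent blocks of size three, with Frobenius eigenvalues $1,q,q^2$. Their product has blocks of sizes $5,3,1$, so $\GG^{I_0}$ has eigenvalues $1,q,q^2$. The space $\GG^{I_1}$ has dimension two and trace $F_2(1)^2F_3(1)=F_3(1)$. Now (\ref{for_Parabolic}) gives (\ref{for_W}). It also shows that $W$ has dimension four, with an alternating pairing into $\Q_\ell(-5)$.

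We evaluate (\ref{for_W}) for $q=3,9,5,25$. For $q\equiv1\pmod4$ we have $F_2(1/\lambda)^2=F_2(\lambda)^2$ and $F_3(1/\lambda)=\varphi(\lambda)F_3(\lambda)$, so the non-square $\lambda$ cancel in pairs. Table \ref{tab_F} lists the other terms, computed from the definition of $F_n$. They depend only on the multiplicative order of $\lambda$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|ccccc|c|c|}
\hline
$q$ & order $2$ & order $3$ & order $4$ & order $6$ & order $12$ & $F_3(1)$ & (\ref{for_W})\\
\hline
$3$ & $(0,-1)$ & & & & & $0$ & $-16$\\
$9$ & $(6,-5)$ & & $(-2,-7)$ & & & $18$ & $-44$\\
$5$ & $(2,5)$ & & & & & $-6$ & $-20$\\
$25$ & $(6,75)$ & $(6,-39)$ & $(6,11)$ & $(-10,-21)$ & $(-2,9)$ & $-14$ & $3060$\\
\hline
\end{tabular}
\vspace{6pt}
\caption{The pairs $(F_2(\lambda),F_3(\lambda))$ and the traces on $W$}\label{tab_F}
\end{table}

The characteristic polynomials of $\Frob_3$ and $\Frob_5$ are therefore
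\begin{align*}
P_3(z)&=(z^2-12z+3^5)(z^2+28z+3^5),\\
P_5(z)&=\prod_{\pm}\bigl(z^2+(10\pm16\sqrt{30})z+5^5\bigr).
\end{align*}
The roots of $P_3$ have $3$-adic valuations $0,1,4,5$, and two of them lie in $\Q(\sqrt{-47})$.

The two factors of $P_5$ have discriminants $-80(59\mp4\sqrt{30})$, with product $80^2\cdot3001$. This product is not a square in $\Q(\sqrt{30})$. So $P_5$ is irreducible, with dihedral Galois group of order eight. The largest abelian subfield of its splitting field is the real field $\Q(\sqrt{30},\sqrt{3001})$, so the only roots of unity in the splitting field are $\pm1$. Since $P_5$ is irreducible and not even, no ratio of two distinct roots is a root of unity.

The splitting field does not contain $\sqrt{-47}$. By Chebotarev's theorem there is an $\ell>5$ which splits in $\Q(\sqrt{-47})$ and for which $P_5$ is irreducible over $\Q_\ell$. Lemma \ref{lem_TwoElements}(b), with $\sigma=\Frob_5$ and $\tau=\Frob_3$, shows that $W$ is strongly irreducible. As $0,1,4,5$ is not an arithmetic progression, Lemma \ref{lem_Small}(d) shows that $W$ is not $2$-small.
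\end{proof}

The sum in (\ref{for_W}) involves five variables. We show next that four are never enough. We use the evaluation of Ahlgren and Ono \cite{AO},
\begin{equation}\label{for_AO}
F_4(1)=-\alpha(p)-p\qquad(q=p\text{ an odd prime}),
\end{equation}
where $\alpha(p)$ is the $p$-th coefficient of the non-CM newform $\eta(2z)^4\eta(4z)^4$ of weight four.

\begin{prop}\label{prop_k2Small}
For $k=2$ and every $\ell$, each graph sum in at most four variables is $2$-small.
\end{prop}

\begin{proof}
We prove by induction on $N\le7$ that $T(t)$ is $2$-small for $t\in\mathcal T_N$. The case $N=3$ is trivial. The graphs of the elements of $\mathcal T_N$ are those with even degrees and an even number of edges. Terms in which non-adjacent vertices coincide give sums with smaller $N$, so we may add or omit them freely. Summing over an isolated vertex gives a factor $q+2-N$, and the complete sum over a vertex of degree two vanishes.

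So we may assume that all degrees are at least four. If $N=5$ the graph is complete, and if $N=6$ its complement is a perfect matching. If $N=7$, the complement has degrees $0$ or $2$ and an odd number of edges. Apart from isolated vertices it is then $C_5$, $C_3\sqcup C_4$, $C_3$ or $C_7$. Up to coincidences, the six sums are, in this order,
\begin{gather*}
F_3(1),\qquad F_4(1),\qquad F_5(1),\qquad F_3(1)^2,\\
\sum_{\lambda\ne0,1}\varphi(\lambda)F_1(\lambda)F_2(\lambda)^3,\qquad \sum_{\lambda\ne0,1}F_1(\lambda)F_2(\lambda)F_3(\lambda).
\end{gather*}
In the first three cases, two vertices are joined to every vertex of a cycle, and we put them at $0$ and $\infty$. In the fourth, we put the three independent vertices at $0,1,\infty$. In the fifth, we put the four vertices of degree six at $0,1,\infty,\lambda$. In the last, we label the vertices by $\Z/7\Z$, with $i$ joined to $i\pm1$ and $i\pm2$, and we put $(x_1,x_2,x_4,x_5)=(0,1,\lambda,\infty)$. The sum over $x_3$ is then $F_2(\lambda)$, and the sum over $x_0,x_6$ is $F_3(\lambda)$.

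Now $F_3(1)$ is a trace in dimension two, and $F_4(1)$ is given by (\ref{for_AO}). The value $F_5(1)$ is the trace on the fixed space of a reflection in the orthogonal sheaf $\HH_5$. That space is orthogonal of dimension four.

Apart from a term $2qF_3(1)$ in the fifth sum, the last two sums are, up to sign, the traces on $H^1_c(U,\GG)$ for the symplectic sheaves
\[
\GG=\LL_{\varphi(\lambda(1-\lambda))}\otimes\mathrm{Sym}^3\HH_2\qquad\text{and}\qquad\GG=\HH_1\otimes\HH_2\otimes\HH_3 .
\]
The first has rank four and no local invariants. The second has rank six, and its invariants at $0,1,\infty$ have dimensions $2,1,0$. So $W(\GG)$ is orthogonal of dimension four or three. By (\ref{for_Parabolic}) and Lemma \ref{lem_Small}(a), all six sums are $2$-small.
\end{proof}

\section{Proofs of Theorem \ref{thm_Rank} and Corollaries \ref{cor_Jacobi} and \ref{cor_Modular}}\label{sec_Proofs}
We first record that $q$ and the Jacobi sums are traces in dimension one, and that the coefficients of a newform are traces in dimension two, for every $\ell$. If no upper parameter of a ${}_3F_2(1)$ is trivial or equal to a lower parameter, then it is the trace on a Tate twist of a two-dimensional $V(a;b)$. Any other ${}_3F_2(1)$ reduces to Jacobi sums by Greene's formulae, which are listed in \cite[\S3.2]{DM}.

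\begin{proof}[Proof of Theorem \ref{thm_Rank}]
We begin with the upper bounds. For $m=3$, Theorem \ref{thm_Formula} involves only Jacobi sums. The same is true of (\ref{for_EPS}), because $J(\chi_4,\chi_4)^2+J(\bar{\chi_4},\bar{\chi_4})^2=2p-4y^2$. So these cases have rank one. Formula (\ref{for_DM}) gives $\rk(k,4)\le2$. Propositions \ref{prop_Cancel} and \ref{prop_k2Small} give $\rk(2,m)\le2$ for $m\le6$.

For the lower bounds we use Proposition \ref{prop_Cancel} and Lemma \ref{lem_Small}(c). To prove that $\rk(k,m)>\nu$, it suffices to find, for one $\ell$, a representation which is not $\nu$-small and whose trace is a polynomial in $q$ and graph sums in at most $m-2$ variables.

Suppose first that $k$ has an odd prime factor $r$, and take the admissible pairs of Lemma \ref{lem_Admissible}. For $n=3$, $V(a;b)$ is strongly irreducible of dimension two by Proposition \ref{prop_Strong}, so it is not $1$-small. Its trace is a graph sum in two variables, and so $\rk(k,4)\ge2$. For $n=4$, $V(a;b)$ is not $2$-small. For $r\ge5$ this follows from Propositions \ref{prop_Sigma} and \ref{prop_Strong} with Lemma \ref{lem_TwoElements}(c), and for $r=3$ it is Proposition \ref{prop_k34}. Its trace is minus a graph sum in three variables, so $\rk(k,m)\ge3$ for all $m\ge5$.

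Suppose next that $4\mid k$. McCarthy and Papanikolas \cite{MP} proved that, for primes $p\equiv1\pmod4$,
\[
p^2\,{}_3F_2\left(\begin{matrix}\chi_4,&\varphi,&\varphi\\ &\varepsilon,&\varepsilon\end{matrix}\;\Big|\;1\right)_p
\]
is the $p$-th coefficient of a non-CM newform of weight three and level $32$, where $\varepsilon$ is the trivial character. The representation attached to a non-CM newform of weight at least two is strongly irreducible \cite{Ri}. So $\rk(k,4)\ge2$. Proposition \ref{prop_k34} gives $\rk(k,m)\ge3$ for all $m\ge5$.

These two cases cover every $k\ge3$. Finally, let $k=2$. By (\ref{for_AO}) and \cite{Ri}, $\rk(2,m)\ge2$ for $m\ge5$. The expression (\ref{for_W}) is a polynomial in $q$ and graph sums in at most five variables: $\lambda$, one for each factor $F_2$, and two for $F_3$. So Proposition \ref{prop_k2Large} gives $\rk(2,m)\ge3$ for all $m\ge7$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor_Jacobi} and \ref{cor_Modular}]
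By the first paragraph of this section, a formula as in Corollary \ref{cor_Jacobi} would give $\rk(k,4)=1$, and a formula as in Corollary \ref{cor_Modular} would give $\rk(k,m)\le2$. Both contradict Theorem \ref{thm_Rank}.
\end{proof}

\end{document}
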